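\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem*{example}{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cutdisc}[4]{\foreach \s in {1,-1}{\draw[#1,xscale=\s]
  ({#2*cos(#4)},{-#3*sin(#4)})
  arc[start angle=-#4,end angle=#4,x radius=#2,y radius=#3] -- cycle;}}

\begin{document}
\title{When Khovanov's conjecture can be repaired}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacobsson showed that Khovanov's cobordism maps over $\Z[c]$ are not
functorial. We show that no other choice of maps for the Reidemeister moves
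can help: two isotopic cobordisms, each presented by two saddles and no
Reidemeister move, induce different maps whenever $c\neq 0$. Over $\Z[c]$, no
local change of the Morse maps helps either. For every Frobenius algebra of
rank two we determine exactly when each of these repairs is possible.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Khovanov's Conjecture and Its Repairs}
The link homology of [K1] is built from the algebra $\Z[c][X]/(X^2)$, with
counit $\eps(1)=-c$, $\eps(X)=1$. Khovanov assigned maps to Reidemeister moves
and to Morse modifications, and hence to movies of link cobordisms. He
conjectured that, up to sign, the map of a movie depends only on the isotopy
class of the cobordism. For $c=0$ and isotopies fixing the boundary, this was
proved in [J1] and [K2]. For $c\neq0$, Jacobsson [J2] found a counterexample: a
loop of second Reidemeister moves which acts nontrivially on the homology of
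the two-component unlink.

Two positive results followed. Bar-Natan [B] proved functoriality up to sign
under three local relations, which hold for every Frobenius algebra of rank two
with $\eps(1)=0$ (see also [K3]). Vogel [V] proved that, for every Frobenius
algebra of rank two, the Khovanov complexes can be made into a functor by
modifying the construction. For the untwisted algebras, the sign was removed
in [CMW] and [Sa], among other places.

The counterexample in [J2] is a computation with one particular choice of
Reidemeister maps. It leaves open whether a better choice would save the
conjecture, and if not, how much has to be changed. We answer both questions.

\subsection{The Results of This Paper}
Let $R$ be a commutative ring and $A=R[X]/(X^2-hX-t)$, with $h,t\in R$. Let
$u\mapsto\bar u$ be the involution of $A$ given by $\bar X=h-X$. Put
\[
\eps_0(1)=0,\qquad \eps_0(X)=1,\qquad
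\Delta_0(u)=(u\otimes1)(X\otimes 1+1\otimes X-h\,1\otimes 1).
\]
Every Frobenius structure on $A$ has the form
\[
\eps(u)=\eps_0(\omega^{-1}u),\qquad \Delta(u)=\Delta_0(\omega u)
\]
for a unique unit $\omega\in A$, the \emph{twisting element} ([K3];
[V, Proposition 1.2]). We have $\eps(1)=0$ if and only if $\omega\in R$.
Khovanov's algebra has $h=t=0$ and $\omega=1+cX$.

By a \emph{scheme} we mean an assignment of an $R$-linear map on homology to
every Reidemeister move and every Morse modification of every oriented diagram.
Planar isotopies always act by tracing states. The \emph{standard} Morse maps
are those of [K1], given by the unit, product, coproduct and counit. A map is
\emph{local} if it is given by a fixed formula inside the disc where the move
takes place (see Section \ref{movies}). A scheme is \emph{functorial up to
sign} (\emph{up to units}) if movies of cobordisms which are isotopic relative
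to the boundary induce the same map up to sign (up to a unit of $R$). Unless we
say otherwise, nothing at all is assumed about the Reidemeister maps.

\begin{theorem}\label{thm1}
The following are equivalent.
\begin{itemize}
\item[(a)] $\eps(1)=0$.
\item[(b)] Some scheme with standard Morse maps is functorial up to sign.
\item[(c)] Some scheme with standard Morse maps is functorial up to units.
\end{itemize}
If $\eps(1)\neq0$, a counterexample is given by two movies which consist of two
saddles each and contain no Reidemeister move.
\end{theorem}

So Bar-Natan's sphere relation $\eps(1)=0$ is necessary as well as sufficient.
Next we let the Morse maps vary too.

\begin{theorem}\label{thm2}
The following are equivalent.
\begin{itemize}
\item[(a)] $\omega=rv^2$ for some units $r\in R$ and $v\in A$.
\item[(b)] Some scheme in which all maps are local is functorial up to sign.
\item[(c)] Some scheme with local Morse maps is functorial up to units.
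\end{itemize}
\end{theorem}

For connected cobordisms the answer is different again.

\begin{theorem}\label{thm3}
There is a scheme with standard Morse maps which is functorial up to sign on
connected cobordisms if and only if $\bar\omega=\pm\omega$.
\end{theorem}

The positive half of Theorem \ref{thm3} comes from Proposition \ref{defect},
which shows that, for suitable Reidemeister maps, our counterexamples account
for the whole failure of functoriality. Finally we return to trivial
cobordisms, where the two-component unlink of [J2] can be replaced by any link.

\begin{theorem}\label{thm4}
Take Khovanov's algebra over $\Z[c]$, the standard Morse maps, and any local
chain equivalences for the first Reidemeister move, for instance those of
\textup{[K1]}. Then the trivial cobordism on any nonempty link has movies
inducing infinitely many different maps on homology, even up to sign.
\end{theorem}

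\subsection{A Remark on Coefficients}
Let $c$ be any element of any commutative ring $R$, and take $h=t=0$,
$\omega=1+cX$. The conditions in Theorems \ref{thm1}--\ref{thm3} become the
following.
\begin{center}
\begin{tabular}{lll}
\hline
Morse maps & Cobordisms & Repair possible exactly when\\
\hline
standard & all & $c=0$\\
local & all & $c\in 2R$\\
standard & connected & $2c=0$\\
\hline
\end{tabular}
\end{center}
Over $\Z[c]$ all three repairs are impossible, so a construction such as
Vogel's must have a non-local ingredient. Over $\Z_2[c]$, the ring used in
[J2], only the third is possible. Over $\Z[\frac12][c]$ only the second is.

\subsection{Outline}
Section \ref{prel} collects the results we quote and compares the twisted
theory with the untwisted one. The counterexample is in Section \ref{counter},
where we deduce the negative parts of Theorems \ref{thm1}--\ref{thm3}. Their
positive parts are proved in Section \ref{repairs}, and Theorem \ref{thm4} in
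Section \ref{trivial}.

\tableofcontents

\section{Preliminaries}\label{prel}
\subsection{Khovanov's Chain Complex}
Let $\Phi$ be the topological field theory of $(A,\eps,\Delta)$. It assigns a
tensor factor $A$ to each circle. A \emph{state} of a diagram $D$ is a choice of
the $0$-smoothing or the $1$-smoothing at each crossing. The complex $C(D)$ is
the direct sum, over all states, of $\Phi$ of the resolution. Its differential
is the usual signed sum of the saddle maps which change one $0$-smoothing into
a $1$-smoothing. Its homology is $H(D)$. We write $\Phi_0$, $C_0$, $H_0$ for the
same objects when $\omega=1$, and $\simeq$ for chain homotopy.

Let $p$ be a point of $D$ other than a crossing, and let $u\in A$. Multiplying
the factor of the circle through $p$ by $u$ defines a chain map $u_p$. These
maps commute with each other. Two points $p,q$ thus define an action
$w\mapsto w_{p,q}$ of $A\otimes A$.

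We shall use the identities
\begin{equation}\label{frob}
(u\otimes1)\Delta(1)=(1\otimes u)\Delta(1)=\Delta(u),\qquad
(\id\otimes\eps)\Delta(u)=u.
\end{equation}
They show that a saddle between arcs through $p$ and $q$, followed by the
reverse saddle, induces
\begin{equation}\label{tube}
\Delta(1)_{p,q}=\omega_p\,(X_p-\bar X_q).
\end{equation}

\begin{proposition}[{[V, Proposition 2.5]}]\label{cross}
If $p$ and $q$ are joined by an arc of $D$ which passes through exactly one
crossing, then $u_p\simeq\bar u_q$ for all $u\in A$.
\end{proposition}

Indeed, the reverse saddle at that crossing is a homotopy between
\eqref{tube} and zero, and $\omega$ is a unit.

\subsection{Movies and Their Maps}\label{movies}
A link cobordism is a compact oriented surface, smoothly and properly embedded
in $\R^3\times[0,1]$. All isotopies of cobordisms fix the boundary. A
\emph{movie} presents a cobordism as a sequence of planar isotopies,
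Reidemeister moves and Morse modifications (births, saddles and deaths, of
index $0$, $1$ and $2$). Given a scheme, $\Phi(M)$ denotes the composite map of
a movie $M$.

A point of a cobordism may be \emph{decorated} by an element $u\in A$. This
means that $u_p$ is inserted at that point of the movie. For a Morse
modification $\mu$, we write $\Phi(\mu;u)$ for the standard map with the
critical point decorated by $u$.

The map of a move is \emph{local} if it is induced by a chain map of the
following form. Inside the disc of the move it is a matrix of linear
combinations of decorated cobordisms between resolutions. This matrix depends
only on the oriented move in the disc, up to planar isotopy. Outside the disc
the map is the identity. Khovanov's maps are local, as are Bar-Natan's. A local
map commutes with $u_p$ for every $p$ outside the disc.

Handles and closed components can be traded for decorations and scalars. Hence
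a local Morse map is a map $\Phi(\mu;u)$, where $u$ depends only on the oriented
type of $\mu$. There are two oriented types of saddle: the band lies to the
left of both arcs, or to the right of both.

\begin{proposition}[{[B, Sections 4 and 8]}]\label{BN}
Suppose that $\omega\in R$. Then there are local chain equivalences for the
Reidemeister moves such that, with the standard Morse maps,
$\Phi(M)\simeq\pm\Phi(M')$ whenever $M$ and $M'$ present isotopic cobordisms.
\end{proposition}

Bar-Natan's hypotheses are the relations S, T and 4Tu. They hold here because
the sphere has the value $\eps(1)=0$, the torus has the value
$\eps_0(2X-h)=2$, and a tube between the points $p$ and $q$ acts as
$\omega(X_p+X_q-h)$ with $\omega$ a scalar. From now on $\Phi_0(M)$ is defined
using Bar-Natan's Reidemeister maps.

\begin{remark}
Suppose that the map of each move commutes with $u_p$ for $p$ outside the disc
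of the move, and that the Morse maps are standard. Then a decoration can be
\emph{slid} to any other point on the same component of the cobordism. Up to
homotopy the only effect is that $u$ may be replaced by $\bar u$. This follows
from Proposition \ref{cross}, since a point can always be moved along the link
out of the disc of a Reidemeister move.
\end{remark}

\subsection{Untwisting}\label{untwist}
Khovanov observed that $C(D)\cong C_0(D)$ [K3, Proposition 3]. Ito, Nakagane
and Yoshida [INY] found and filled a gap in his argument, and Vogel
[V, Proposition 2.8] constructs such an isomorphism from a checkerboard
colouring. We use a variant of Vogel's idea, because we need to know what the
isomorphism does to Morse maps.

Colour the regions of each diagram, and of each resolution, in checkerboard
fashion with the unbounded region white. The \emph{centre} of a Morse
modification $\mu$ is the point of the plane at which it happens. Put
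\[
e(\mu)=\begin{cases}
-(-1)^{\ind\mu}&\text{if the centre is white just after $\mu$,}\\
0&\text{if the centre is black just after $\mu$.}
\end{cases}
\]

\begin{proposition}\label{T}
There are isomorphisms of complexes $T\colon C(D)\to C_0(D)$ which commute with
planar isotopies and with all the maps $u_p$, and which satisfy
\begin{equation}\label{morse}
T\,\Phi(\mu)=\Phi_0(\mu;\omega^{e(\mu)})\,T
\end{equation}
for the standard map of every Morse modification $\mu$.
\end{proposition}

\begin{proof}
First consider diagrams without crossings. Give each circle the colour of the
region just inside it. Let $V$ multiply the factor of each white circle by
$\omega^{-1}$. Suppose that $\mu$ involves $n_0$ white circles before the
modification and $n_1$ after it. By \eqref{frob} and the definitions of $\eps$
and $\Delta$,
\[
V\Phi(\mu)=\Phi_0(\mu;\omega^{k})V,\qquad k=k_0+n_0-n_1,
\]
where $k_0=0,0,1,-1$ for a birth, merge, split and death respectively. The
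cases are these.
\begin{center}
\begin{tabular}{llr}
\hline
Modification & Centre afterwards & $k$\\
\hline
birth of a black circle & black & $0$\\
birth of a white circle & white & $-1$\\
death of a black circle & white & $-1$\\
death of a white circle & black & $0$\\
merge of unnested black circles & black & $0$\\
merge of unnested white circles & white & $1$\\
merge of nested circles, the outer one black & white & $1$\\
merge of nested circles, the outer one white & black & $0$\\
\hline
\end{tabular}
\end{center}
A split is the reverse of a merge, and reversal replaces $k$ by $1-k$ and
changes the colour in the middle column. So $k=e(\mu)$ in all cases.

Now let $D$ be arbitrary. For each crossing $\gamma$, let $p(\gamma)$ be a point
just after $\gamma$ on the overpassing strand. On the summand of a state,
define
\[
T=V\prod_\gamma\omega^{-1}_{p(\gamma)} ,
\]
the product being over the crossings which are $1$-smoothed in this state and
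whose $1$-smoothing has a white centre. Consider the saddle in the differential
at a crossing $\gamma$. If the $1$-smoothing has a white centre, then $V$
produces a decoration $\omega$, which is cancelled by the new factor
$\omega_{p(\gamma)}^{-1}$. Otherwise there is no decoration and no new factor.
Hence $T$ is a chain map, and it is clearly invertible.

The centre of a Morse modification of $D$ has the same colour in $D$ as in all
its resolutions, so \eqref{morse} holds state by state. The other assertions
are immediate from the formula for $T$.
\end{proof}

\section{A Counterexample Without Reidemeister Moves}\label{counter}
\subsection{The Two Movies}
\begin{example}
Consider the discs
\[
\alpha=\{x^2/9+y^2\le1\},\qquad \beta=\{x^2+y^2/9\le1\}.
\]
Let $P$ be the diagram formed by $a=\partial\alpha$ and $b=\partial\beta$, with
$b$ passing over $a$ at all four crossings. Orient $a$ and $b$ in any way. Mark
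the points
\[
p=(3,0),\quad p'=(0,1)\ \text{ on } a,\qquad
q=(0,3),\quad q'=(1,0)\ \text{ on } b.
\]
One crossing separates $p$ from $p'$, and one separates $q$ from $q'$.

The movie $M$ starts at $P$ and has two saddles (Figure \ref{fig}). The first
removes the strip $|x|<\frac12$ from $\alpha$. The second removes the strip
$|x|<\frac14$ from $\beta$. Corners are rounded. The final diagram $Q$ has a left
part and a right part, each bounding two overlapping discs and having two
crossings.

The movie $M'$ also starts at $P$. Its first saddle removes the strip
$|y|<\frac12$ from $\beta$, and its second removes the strip $|y|<\frac14$ from
$\alpha$. The result has an upper and a lower part, each again bounding two
overlapping discs. The movie ends with a planar isotopy taking these to the
right and left parts of $Q$, pieces of $\alpha$ to pieces of $\alpha$ and pieces
of $\beta$ to pieces of $\beta$.
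\end{example}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=0.33]
\node at (-6,0) {$M$};
\node at (-6,-8) {$M'$};
\foreach \y in {0,-8}{
  \begin{scope}[shift={(0,\y)}]
    \draw (0,0) ellipse (3 and 1);
    \draw[very thick] (0,0) ellipse (1 and 3);
    \draw[->] (4,0)--(6,0);
    \draw[->] (14,0)--(16,0);
  \end{scope}}
\begin{scope}[shift={(10,0)}]
  \cutdisc{thin}{3}{1}{80.4}
  \draw[very thick] (0,0) ellipse (1 and 3);
\end{scope}
\begin{scope}[shift={(20,0)}]
  \cutdisc{thin}{3}{1}{80.4}
  \cutdisc{very thick}{1}{3}{75.5}
\end{scope}
\begin{scope}[shift={(10,-8)},rotate=90]
  \cutdisc{very thick}{3}{1}{80.4}
  \draw (0,0) ellipse (1 and 3);
\end{scope}
\begin{scope}[shift={(20,-8)},rotate=90]
  \cutdisc{very thick}{3}{1}{80.4}
  \cutdisc{thin}{1}{3}{75.5}
\end{scope}
\end{tikzpicture}
\caption{The two movies. Thick curves pass over thin ones. The final planar
isotopy of $M'$ is not shown.}
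\label{fig}
\end{center}
\end{figure}

\begin{proposition}\label{isot}
The movies $M$ and $M'$ present isotopic cobordisms.
\end{proposition}

\begin{proof}
Place the curves coming from $a$ in the plane $z=0$ and those coming from $b$
in the plane $z=1$. Each cobordism is then the union of a pair of pants in
$\R^2\times\{0\}\times[0,1]$ and one in $\R^2\times\{1\}\times[0,1]$. These can
be isotoped independently, so it suffices to compare the two surfaces coming
from $a$; the argument for $b$ is the same.

Let $\alpha_-$ and $\alpha_+$ be the two pieces of $\alpha$ in $Q$. Postpone the
saddle to the end of the movie. Each surface is then the trace of an isotopy
from $a$ to the boundary of $\alpha_-\cup(\text{band})\cup\alpha_+$, followed by
the removal of the band. In the exterior of two disjoint discs in the plane,
any two simple arcs joining the two boundary circles are isotopic, with their
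ends sliding on the circles. So we may assume that the two bands coincide. The
two traces are now paths with the same ends in the space of smooth simple
closed curves in the plane. This space is contractible by Smale's theorem
[Sm], and a homotopy between the paths gives the required isotopy.
\end{proof}

\subsection{The Induced Maps}
\begin{proposition}\label{free}
The module $H(P)$ is free of rank one over $A\otimes A$, acting through the
points $p,q$. The same holds for the points $p,q'$. The map
$\Phi_0(M)\colon H_0(P)\to H_0(Q)$ is injective.
\end{proposition}

\begin{proof}
Translate $b$ away from $a$ in a generic direction. This is a sequence of
second Reidemeister moves, and it induces an isomorphism
$\rho_P\colon H_0(P)\to A\otimes A$. By sliding decorations, $\rho_P$ turns
$X_p$ into multiplication by $X\otimes1$ or $\bar X\otimes 1$. It turns each of
$X_q$ and $X_{q'}$ into multiplication by $1\otimes X$ or $1\otimes\bar X$. This
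proves the first two assertions for $H_0(P)$, and $T$ carries them over to
$H(P)$.

The same translation gives an isomorphism
$\rho_Q\colon H_0(Q)\to A^{\otimes4}$. Performing the two saddles before or
after the translation gives isotopic cobordisms. By Proposition \ref{BN},
\[
\rho_Q\,\Phi_0(M)=\pm(\Delta_0\otimes\Delta_0)\,\rho_P ,
\]
and $\Delta_0\otimes\Delta_0$ has a left inverse by \eqref{frob}.
\end{proof}

\begin{proposition}\label{key}
Let $s\in A$ be a unit, and assign to each saddle $\mu$ in $M$ and $M'$ the map
$\Phi(\mu;s)$. Put $\xi=\omega s/\bar s$. Then $\Phi(M)$ is injective on
$H(P)$, and on homology
\begin{equation}\label{main}
\Phi(M')=\pm\,\Phi(M)\,\xi_p\,\xi_q^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
All four saddles are centred at the origin. In either movie, the origin lies in
exactly one disc after the first saddle, so it is black. After the second
saddle it lies in the unbounded region, so it is white. Thus $e=0$ for the
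first saddle and $e=1$ for the second.

In $M$, the first saddle involves the edge through $p'$ and the second involves
the edge through $q$. In $M'$, the first involves the edge through $q'$ and the
second the edge through $p$. By Propositions \ref{T} and \ref{cross},
\begin{align*}
T\,\Phi(M)\,T^{-1}&=\Phi_0(M)\,s_{p'}(\omega s)_q
   \simeq\Phi_0(M)\,\bar s_p\,(\omega s)_q,\\
T\,\Phi(M')\,T^{-1}&=\Phi_0(M')\,s_{q'}(\omega s)_p
   \simeq\Phi_0(M')\,(\omega s)_p\,\bar s_q .
\end{align*}
Propositions \ref{isot} and \ref{BN} give $\Phi_0(M')\simeq\pm\Phi_0(M)$. Since
$T$ commutes with the maps $u_p$ and $u_q$, formula \eqref{main} follows.
Injectivity follows from the first line and Proposition \ref{free}.
\end{proof}

For Khovanov's algebra and the standard Morse maps, \eqref{main} reads
\[
\Phi(M')=\pm\,\Phi(M)\,(1+cX_p)(1-cX_q).
\]

\subsection{The Obstructions}
In the setting of Proposition \ref{key}, suppose that $\Phi(M')=g\,\Phi(M)$ for
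a unit $g\in R$. By Propositions \ref{free} and \ref{key},
$\xi\otimes\xi^{-1}=\pm g\,1\otimes1$, that is,
$\xi\otimes 1=\pm g\,1\otimes\xi$. Applying $\id\otimes\eps_0$ gives
$\eps_0(\xi)=0$. So $\xi$ lies in $R$. Since $\xi$ is a unit of $A$, we conclude
that
\begin{equation}\label{obs}
\omega s/\bar s\ \text{ is a unit of }R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition \ref{BN} shows that (a) implies (b), and (b) trivially implies (c).
If $\Phi(M)$ and $\Phi(M')$ agree up to a unit for the standard Morse maps, then
\eqref{obs} with $s=1$ gives $\omega\in R$, which is (a). This proves that (c)
implies (a), and also the last assertion.
\end{proof}

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)} in Theorem \ref{thm2}]
Let $s$ be the decoration of the saddles whose band lies to the left of both
arcs. Let $u$ be the decoration of the birth of a clockwise circle. Start with
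a counterclockwise circle, create a clockwise circle inside it, merge the two,
and return to the original circle by a planar isotopy. This movie presents the
trivial cobordism, and it induces multiplication by $su$ on $A$. By (c), $su$ is
a unit of $R$, so $s$ is a unit of $A$.

Now orient both $a$ and $b$ counterclockwise. All four saddles of $M$ and $M'$
then carry the decoration $s$. So \eqref{obs} holds, and
\[
\omega=\frac{\xi}{s\bar s}\;\bar s^{\,2},
\]
where $\xi$ and $s\bar s$ are units of $R$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm3}]
Orient $a$ counterclockwise and $b$ clockwise. The segment from $q'$ to $p$ is
then the core of an oriented saddle. Let $N$ be the movie from $P$ to $P$
consisting of this saddle and its reverse. Precede both $M$ and $M'$ by $N$.
The resulting cobordisms are connected and isotopic, and their movies contain
no Reidemeister move.

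By \eqref{tube}, $\Phi(N)=\Delta(1)_{p,q'}$. By \eqref{main}, Proposition
\ref{cross} and \eqref{frob}, we have on homology
\begin{equation}\label{conn}
\Phi(M')\Phi(N)
=\pm\,\Phi(M)\,\omega_p\,\bar\omega_{q'}^{-1}\,\Delta(1)_{p,q'}
=\pm\,\Phi(M)\,\Delta(\omega/\bar\omega)_{p,q'}.
\end{equation}
Suppose that this equals $\pm\Phi(M)\Phi(N)$. Propositions \ref{free} and
\ref{key} then give $\Delta(\omega/\bar\omega)=\pm\Delta(1)$. Applying
$\id\otimes\eps$, we get $\omega=\pm\bar\omega$.
\end{proof}

\section{Repairs of Khovanov's Conjecture}\label{repairs}
\subsection{Changing the Morse Maps}
\begin{proof}[End of the proof of Theorem \ref{thm2}]
Clearly (b) implies (c), so it remains to show that (a) implies (b). Let
$\omega=rv^2$. Denote by $\Phi_r$ and $C_r$ the theory with twisting element
$r$, to which Proposition \ref{BN} applies. On a diagram without crossings, let
$W$ multiply the factor of every circle by $v^{-1}$. Checking the birth, merge,
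split and death in turn gives
\begin{equation}\label{W}
W^{-1}\,\Phi_r(\mu)\,W=\Phi\bigl(\mu;v^{(-1)^{\ind\mu}}\bigr).
\end{equation}
As in Proposition \ref{T}, it follows that
\[
U=W\prod_{\gamma\ \text{1-smoothed}}v^{-1}_{p(\gamma)}
\]
is an isomorphism $C(D)\to C_r(D)$ which commutes with planar isotopies.

Define a scheme by conjugating all the maps of Proposition \ref{BN} by $U$. It
is functorial up to sign. Its Morse maps are given by \eqref{W}, so they are
local. Consider a Reidemeister move. Each cobordism in Bar-Natan's formula is a
composite of Morse modifications in the disc of the move, and by \eqref{W}
conjugation by $W$ only adds decorations at their critical points. The factors
$v_{p(\gamma)}^{-1}$ of crossings outside the disc cancel. Those of crossings
inside the disc are further decorations inside the disc. Hence the new
Reidemeister maps are local.
\end{proof}

\begin{remark}
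Khovanov and Sano [KS] ask whether the cobordism maps of a twisted complex can
be adjusted so that the twisting isomorphisms become a natural transformation.
By Proposition \ref{T}, one such adjustment is to replace $\Phi(\mu)$ by
$\Phi(\mu;\omega^{-e(\mu)})$ and to conjugate the Reidemeister maps by $T$. This
rule depends on the colouring. Theorem \ref{thm2} and its proof show that a
local rule exists exactly when $\omega$ is a scalar times a square.
\end{remark}

\subsection{Changing Only the Reidemeister Maps}
Put $\theta=\omega/\bar\omega$. Let $M$ be a movie of a cobordism with
components $\Sigma_1,\dots,\Sigma_l$, and choose a point on each component.
Write $\Phi(M;u_1,\dots,u_l)$ for the map obtained by decorating these points
with $u_1,\dots,u_l$.

\begin{proposition}\label{defect}
For every $\omega$ there are chain equivalences for the Reidemeister moves
which, together with the standard Morse maps, have the following property. If
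$M$ and $M'$ are any movies of isotopic cobordisms, then
\[
\Phi(M')\simeq\pm\,\Phi\bigl(M;\,\theta^{k_1}\omega^{n_1},\dots,
\theta^{k_l}\omega^{n_l}\bigr)
\]
for some integers $k_i,n_i$ with $n_1+\dots+n_l=0$.
\end{proposition}

\begin{proof}
Let $B(D)$ be the number of crossings of $D$ plus the Euler characteristic of
the black part of its oriented (Seifert) resolution. Modulo $2$, this Euler
characteristic is the number of Seifert circles. So $B(D)$ has the parity of
the number of components of the link, as one sees from the Euler characteristic
of the Seifert surface. In particular $B$ changes by an even number under a
Reidemeister move $\rho\colon D\to D'$. Put
\[
e(\rho)=\tfrac12\bigl(B(D')-B(D)\bigr),\qquad
\Phi(\rho)=T^{-1}\,\Phi_0(\rho)\,\omega_p^{e(\rho)}\,T,
\]
where $p$ is any point of $D$ on a strand taking part in the move.

A Morse modification $\mu\colon D\to D'$ changes $B$ by $(-1)^{\ind\mu}$ if its
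centre is black afterwards, and by $-(-1)^{\ind\mu}$ if it is white. Therefore
\[
e(\mu)=\tfrac12\bigl(B(D')-B(D)-(-1)^{\ind\mu}\bigr).
\]
Let $M$ be a movie of a cobordism $\Sigma$ from $D_0$ to $D_1$. By
\eqref{morse}, $T\Phi(M)T^{-1}$ is $\Phi_0(M)$ with a decoration $\omega^e$ at
each move. The sum of all the exponents is
\begin{equation}\label{sum}
\tfrac12\bigl(B(D_1)-B(D_0)-\chi(\Sigma)\bigr),
\end{equation}
which is the same for $M$ and $M'$.

We now keep track of decorations as formal monomials $\theta^k\omega^n$. The
involution sends $\theta^k\omega^n$ to $\theta^{-k-n}\omega^n$. Hence sliding
and multiplying decorations does not change the sum of the exponents of
$\omega$. In particular
\begin{equation}\label{first}
T\,\Phi(M)\,T^{-1}\simeq
\Phi_0(M;\theta^{i_1}\omega^{j_1},\dots,\theta^{i_l}\omega^{j_l}),
\end{equation}
where $j_1+\dots+j_l$ equals \eqref{sum}.

By the theorem of Carter and Saito [CS], $M'$ is related to $M$, up to
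level-preserving isotopy, by a finite sequence of movie moves and interchanges
of distant critical levels. Each step replaces a segment of the movie by an
isotopic one, and the surface of such a segment has no closed component. We can
therefore slide all decorations out of the segment and apply Proposition
\ref{BN} to it. Doing this at each step gives
\begin{equation}\label{second}
T\,\Phi(M')\,T^{-1}\simeq
\pm\,\Phi_0(M;\theta^{i'_1}\omega^{j'_1},\dots,\theta^{i'_l}\omega^{j'_l}),
\end{equation}
where $j'_1+\dots+j'_l$ also equals \eqref{sum}. Since $T$ commutes with
decorations, \eqref{first} remains true when the same extra decorations are
added on both sides. Comparing with \eqref{second} proves the proposition, with
$k_\nu=i'_\nu-i_\nu$ and $n_\nu=j'_\nu-j_\nu$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm3}]
For a connected cobordism, $l=1$ and so $n_1=0$. If $\bar\omega=\pm\omega$, then
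$\theta=\pm1$, and Proposition \ref{defect} gives $\Phi(M')\simeq\pm\Phi(M)$.
\end{proof}

\begin{remark}
The ambiguity in Proposition \ref{defect} is generated by factors of two kinds:
$\omega$ on one component together with $\omega^{-1}$ on another, and $\theta$
on a single component. By \eqref{main} and \eqref{conn}, both kinds occur for
every choice of Reidemeister maps. The maps constructed in the proof use the
colouring, and we do not claim that they are local.
\end{remark}

\section{Trivial Cobordisms}\label{trivial}
We prove Theorem \ref{thm4}. Here $R=\Z[c]$, $\bar X=-X$ and $\theta=1+2cX$.

\subsection{Turning a Circle Over}
Add an outer curl to a counterclockwise circle, so that it becomes a figure
eight. Then remove the original lobe by a second move of the first type. The
result is a clockwise circle. Call this movie the \emph{flip}. It is the trace
of an isotopy which turns a flat spanning disc over.

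Let $\varphi\colon A\to A$ be the isomorphism induced by the flip. The first
move commutes with decorations on the old lobe, and the second with decorations
on the new lobe. One crossing separates the lobes, so Proposition \ref{cross}
gives
\[
\varphi(u)=v\,\bar u,
\]
where $v=\varphi(1)$ is a unit. Since $\eps_0(\bar u)=-\eps_0(u)$, we have
$\eps(\bar u)=-\eps(\theta u)$, and therefore
\begin{equation}\label{flip}
\eps(\varphi(u))=-\eps(\theta\,\bar v\,u).
\end{equation}
By locality, the flip of a small circle lying in a region of a diagram $D$
induces $\pm\,\id\otimes\varphi$ on $H(D)\otimes A$.

\subsection{Infinitely Many Maps}
Let $p$ be a point on a nonempty diagram $D$. Consider the following two movies
from $D$ to $D$, in each of which the small circle is placed on the side of the
edge that makes the saddle oriented.
\begin{itemize}
\item Create a small counterclockwise circle near $p$, flip it, and merge it
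with $D$ at $p$. This induces $\pm v_p$.
\item Split off a small counterclockwise circle at $p$, flip it, and let it
die. By \eqref{flip} and \eqref{frob} this induces $\pm(\theta\bar v)_p$.
\end{itemize}
The flip carries a spanning disc along, so it can be absorbed into the birth or
the death. What remains is a cancelling pair of critical points. Hence both
movies present the trivial cobordism.

Every unit of $A$ has the form $v=\pm1+fX$ with $f\in\Z[c]$, so $v\bar v=1$. The
composite of the two movies therefore induces $\pm\theta_p$. Repeating it $n$
times gives a movie of the trivial cobordism which induces
\[
\pm\,(1+2nc\,X_p).
\]
As $X_p^2=0$, these maps are distinct up to sign for $n=0,1,2,\dots$, provided
that $cX_p\neq0$ on $H(D)\otimes\Q$. By Proposition \ref{T}, it suffices to show
that $X_p\ne0$ on the rational homology with $c=0$.

For this we use an argument from [K3]. Take the complex of $D$ over $\Q[t]$,
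with $h=0$ and $\omega=1$. Through $X_p$ it is a bounded complex of finitely
generated free graded $\Q[X]$-modules, where $X^2=t$. So it is a direct sum of
one-term complexes $\Q[X]$ and two-term complexes
$\Q[X]\xrightarrow{X^k}\Q[X]$. At $t=1$ the two-term complexes become acyclic,
whereas the whole homology is nonzero by Lee's theorem [L]. Hence there is a
one-term summand. At $t=0$ it contributes a summand $\Q[X]/(X^2)$ to the
homology, and $X_p$ is nonzero there. This proves Theorem \ref{thm4}.

\begin{remark}
Capping off these movies for the unknot gives movies of the unknotted sphere
with the values $\pm\eps(1+2ncX)=\pm(2n-1)c$.
\end{remark}

\end{document}
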